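# The converse of Novikov's Lagrangian theorem: scattering data of unweighted graphs at algebraic energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Novikov proved that the asymptotics of the solutions of a Schrödinger equation on a graph with tails form a Lagrangian subspace. For operators with integer coefficients and any finite set of algebraic energies, we replace this necessary condition by a necessary and sufficient one. All admissible data, including the multiplicities of singular eigenvalues, are realized by the adjacency operator of a simple graph. We prove a version for Novikov's vertex and edge Laplacians. As applications, we determine the scattering matrices of graphs at algebraic energies, all momentum switches, and all possible eigenvalues outside the continuous spectrum.

## 1. Introduction

### 1.1 Setting

Fix $k\ge1$ and $r\in\mathbb Z$. An *operator with $k$ tails starting at $r$* is a real symmetric matrix $L$ indexed by
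$$X\sqcup\{(j,n):1\le j\le k,\ n>r\},$$
where $X$ is a finite set containing distinct elements $(1,r),\dots,(k,r)$. The entries linking $(j,n)$ with $(j,n+1)$, $n\ge r$, equal $1$, and all other entries outside $X\times X$ vanish. Novikov's finitary operators [N1], on vertices or on edges, have this form, with $r$ in the role of his threshold $n_0$. A *graph with tails* is a simple graph whose adjacency matrix has this form.

For $\lambda\in\mathbb C$, let $\mathcal H_\lambda$ be the $2k$-dimensional space of sequences $\psi:\mathbb Z\to\mathbb C^k$ with $\psi_{n-1}+\psi_{n+1}=\lambda\psi_n$. It carries the symplectic form
$$\langle\psi,\psi'\rangle=\psi_n^T\psi'_{n+1}-\psi_{n+1}^T\psi'_n,$$
which is independent of $n$. Every solution of $L\psi=\lambda\psi$ agrees on the tails with a unique element of $\mathcal H_\lambda$. Let $\Lambda_\lambda$ be the image of this map and $m_\lambda$ the dimension of its kernel. We call $(\Lambda_\lambda,m_\lambda)$ the *scattering data* of $L$ at $\lambda$.

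If $\lambda=z+z^{-1}$ with $|z|=1$ and $z\ne\pm1$, then
$$\Lambda_\lambda=\{z^{-n}a+z^nS(z)a:\ a\in\mathbb C^k\}\tag{1}$$
for a symmetric unitary matrix $S(z)$, the *S-matrix* [N2].

### 1.2 Previous results

Novikov's main theorem [N1, Theorem 2; N2] says that $\Lambda_\lambda$ is Lagrangian. His Theorem 3 relates $m_\lambda$ to "singular" eigenvalues. With freely adjustable weights, inverse results are available; see [GV] for a recent realization theorem in a continuum limit. For unweighted graphs, the best results I know are the following.

* Childs and Gosset [CG] showed that $S(z)$ is rational in $z$ and that its poles in the open unit disc are real.
* Childs, Gosset, Nagaj, Raha and Webb [CGNRW] constructed families of momentum switches, defined in Corollary 2. They proved that no switch exists between $-\pi/4$ and $-3\pi/4$, and gave approximate switches for this pair. In their Section 8 they ask which S-matrices are realized by graphs and which switches exist.
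* Gerrard, Asaka and Sakai [GAS] used additivity under parallel composition to turn the search for perfectly transmitting graphs with two tails into a vector-sum problem.
* Estes [E] proved that every totally real algebraic integer is an eigenvalue of a finite graph, and Salez [S] proved this for trees. Salez's proof shows that at such a number $\lambda\neq0$ the one-terminal responses of trees, in the sense of Section 3, fill out $\lambda\,\mathbb Q(\lambda^2)$.

### 1.3 New results

"Conjugate" means Galois conjugate over $\mathbb Q$. Call $w$ *admissible* if it is an algebraic integer whose non-real conjugates all lie in the closed unit disc.

**Theorem A.** *Let $E$ be a nonempty finite set of algebraic numbers closed under conjugation. For each $\lambda\in E$, let $\Lambda_\lambda\subset\mathcal H_\lambda$ be a subspace and $m_\lambda\ge0$ an integer. The following are equivalent.*

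**(a)** *These are the scattering data of an operator with $k$ tails and integer entries.*

**(b)** *For every sufficiently large $r$, they are the scattering data of the adjacency operator of a connected simple graph of minimum degree at least $2$, with $k$ tails starting at $r$.*

**(c)** *For all $\lambda\in E$:*

* **(i)** *$\Lambda_\lambda$ is Lagrangian;*
* **(ii)** *$\sigma\Lambda_\lambda=\Lambda_{\sigma\lambda}$ and $m_{\sigma\lambda}=m_\lambda$ for all $\sigma\in\operatorname{Aut}\mathbb C$;*
* **(iii)** *if $\Lambda_\lambda$ contains a sequence $w^{-n}u$ with $u\ne0$, then $w$ is admissible;*
* **(iv)** *$m_\lambda=0$ unless $\lambda$ is a totally real algebraic integer.*

*If $E$ consists of totally real algebraic integers, then (iii) and (iv) are automatic, and (b) holds for every $r$.*

Condition (i) is Novikov's theorem. The necessity of (ii)–(iv) is elementary and partly known. The main new assertion is that there is no other obstruction, even for unweighted graphs.

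Novikov's two model operators are the *vertex Laplacian* $A-D+2$, where $A$ and $D$ are the adjacency and degree matrices, and the *edge Laplacian*. With the same shift by $2$, the latter is the adjacency matrix of the line graph.

**Theorem B.** *Let $E$ consist of totally real algebraic integers, let the data satisfy (i) and (ii), and fix $r$. If $E\subset(-\infty,2)$, the data are realized by the vertex Laplacian of a graph as in (b). If $E\subset(-2,\infty)$, they are realized by the edge Laplacian of such a graph.*

**Corollary 1 (S-matrices).** *Let $\lambda_i=z_i+z_i^{-1}$ be finitely many pairwise non-conjugate algebraic numbers in $(-2,2)$. There is a graph with tails satisfying $S(z_i)=S_i$ for all $i$ if and only if each $S_i$ is symmetric and unitary with entries in $\mathbb Q(z_i)$.*

The convention of [CGNRW] is $r=1$. In that convention, Corollary 1 holds verbatim when the $\lambda_i$ are totally real algebraic integers, which covers all momenta that are rational multiples of $\pi$. In general, renumbering the tails gives $z_i^{2r-2}S_i$, so only a scalar phase changes.

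**Corollary 2 (momentum switches).** *Let $\mathcal D,\mathcal D'\subset(-\pi,0)$ be nonempty. A switch between them is a graph with three tails such that $|S_{12}(e^{i\omega})|=1$ for $\omega\in\mathcal D$ and $|S_{13}(e^{i\omega})|=1$ for $\omega\in\mathcal D'$. A switch exists if and only if both sets are finite, all their energies $2\cos\omega$ are algebraic, and no energy from $\mathcal D$ is equal or conjugate to one from $\mathcal D'$.*

**Corollary 3 (discrete spectrum).** *Let $\theta$ be real with $|\theta|>1$. Then $\theta+\theta^{-1}$ is an $\ell^2$-eigenvalue of some graph with tails if and only if $\theta$ is admissible. One tail suffices. In particular, every Pisot number $\theta$ occurs.*

Corollary 2 fully answers the question of [CGNRW] on switches. Corollary 1 answers their question on S-matrices at algebraic energies, up to the phase just described. At transcendental energies we obtain only approximate realization (Section 6).

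## 2. Necessity

The implication (b)⇒(a) is trivial. Assume (a). Let $A$ be the $X\times X$ block of $L$, and let $J:\mathbb C^k\to\mathbb C^X$ be the inclusion at the points $(j,r)$. Solutions of $L\psi=\lambda\psi$ correspond to pairs $(\varphi,p)$ with
$$(\lambda-A)\varphi=Jp,\qquad\text{where }\psi_r=J^T\varphi,\quad \psi_{r+1}=p.\tag{2}$$

For two solutions, $\psi_r^T\psi'_{r+1}=\varphi^T(\lambda-A)\varphi'$ is symmetric in them, so $\Lambda_\lambda$ is isotropic. Also
$$m_\lambda=\dim\big(\ker(\lambda-A)\cap\ker J^T\big)=|X|-\operatorname{rank}[\lambda-A,\ J].$$
Hence (2) has a solution space of dimension $k+m_\lambda$, and $\dim\Lambda_\lambda=k$. This proves (i).

Condition (ii) holds because $A$ is rational. Condition (iv) holds because $m_\lambda>0$ makes $\lambda$ an eigenvalue of the integer symmetric matrix $A$.

For (iii) we use the quadratic pencil of [CG]. If $\psi_n=w^{-n}u\ne0$, then $\varphi\neq0$, and (2) gives
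$$(w^2-wA+I-JJ^T)\varphi=0.$$
So $w$ is a root of the monic integer polynomial $\det(t^2-tA+I-JJ^T)$. Let $w'$ be any root, and pair the pencil at $w'$ with a unit null vector. We get $w'^2-\alpha w'+\beta=0$ with $\alpha\in\mathbb R$ and $0\le\beta\le1$. If $w'$ is not real, then $|w'|^2=\beta\le1$. Thus $w$ is admissible.

Finally, suppose $w+w^{-1}$ is a totally real algebraic integer. Then $w$ is an algebraic integer whose conjugates are real or of modulus $1$. So (iii) is automatic in this case.

## 3. An interpolation theorem

The responses of finite graphs, defined below, form an additive semigroup. We first show that it contains all rational points in the interior of its closure, taken simultaneously at the archimedean places and at finitely many $p$-adic places. We then study this closure one kind of place at a time.

### 3.1 Notation and statement

Put $d=|E|$ and $R=\mathbb Q[x]/\big(\prod_{\lambda\in E}(x-\lambda)\big)$. This is a product of number fields, one for each conjugacy class in $E$. A *place* $v$ of $R$ is a place of one of these fields, and $K_v$ denotes the completion.

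Call $v$ *constrained* if it is complex, or if it is finite and $|x|_v>1$. Call it *free* otherwise. There are finitely many constrained places. A factor of $R$ has none exactly when its class consists of totally real algebraic integers.

At a constrained place, $Z^2-xZ+1$ has a unique root $z_v\in K_v$ with $|z_v|_v<1$. For finite $v$ this follows from the Newton polygon.

An *$\ell$-gadget* is a nonempty finite simple graph $H$, together with edges from $H$ to $\ell$ further vertices called *terminals*, such that every component of $H$ is adjacent to a terminal. Let $A$ be the adjacency matrix of $H$, and let $B$ be the $|H|\times\ell$ zero-one matrix of edges to the terminals.

* The gadget is *proper* if $x-A$ is invertible over $R$ and every vertex of $H$ has degree at least $2$, counting edges to terminals.
* It is *full* if, in addition, the whole graph including the terminals is connected and has minimum degree at least $2$.

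The *response* of a proper gadget is
$$F=B^T(x-A)^{-1}B\in\operatorname{Sym}_\ell(R).$$
At an energy $\lambda\in E$, terminal values $a$ extend uniquely to a solution on $H$. The sums of this solution over the neighbours of the terminals form the vector $F(\lambda)a$.

**Proposition 3.1.** *For every $\ell$ there is $\varepsilon>0$ with the following property. Every $F\in\operatorname{Sym}_\ell(R)$ satisfying $\|F-z_vI\|_v<\varepsilon$ at all constrained places is the response of a full gadget.*

Let $\mathcal G_\ell$ be the set of responses of proper $\ell$-gadgets. Gluing gadgets along their terminals shows that it is closed under addition, as in [GAS]. For a nonempty set $U$ of terminals, put $e_U=\mathbf 1_U\mathbf 1_U^T$. The $e_U$ with $|U|\le2$ form a basis of the symmetric matrices.

### 3.2 Exact constructions

The following is the standard operation of decorating a graph; compare [SA].

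**Lemma 3.2.** *Take any $\ell$-gadget and elements $f_h\in\mathcal G_1$ for $h\in H$. If $x-A-\operatorname{diag}(f_h)$ is invertible, then*
$$B^T\big(x-A-\operatorname{diag}(f_h)\big)^{-1}B\in\mathcal G_\ell.$$
*In particular, $e_U/(x-f)\in\mathcal G_\ell$ whenever $f\in\mathcal G_1$ and $x-f$ is invertible.*

*Proof.* Attach to each $h$ a proper gadget with terminal $h$ and response $f_h$. All non-terminal vertices now have degree at least $2$. Invertibility and the formula follow by taking the Schur complement. For the last assertion, let $H$ be a single vertex joined to $U$. ∎

A clique on $N\ge2$ vertices, all joined to one terminal, is proper for large $N$, provided $-1\notin E$. To avoid this exception we use a different family of seeds.

Let $N$ be a large odd prime. The cycle $C_N$ has eigenvalues $2$ and $2\cos(2\pi j/N)$, $0<j<N$. The latter have degree $(N-1)/2$ over $\mathbb Q$. So the complement of $C_N$ is $(N-3)$-regular, and its other eigenvalues $-1-2\cos(2\pi j/N)$ also have degree $(N-1)/2$. For large $N$, none of its eigenvalues lies in $E$. Joining all its vertices to one terminal gives the invertible response
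$$\gamma_N=\frac{N}{x-N+3}\in\mathcal G_1.\tag{3}$$

We also record that
$$\frac1{x-t_1},\dots,\frac1{x-t_d}\ \text{ are linearly independent in }R\otimes\mathbb R\tag{4}$$
for distinct real $t_i\notin E$. Indeed, a relation would give a nonzero polynomial of degree less than $d$ vanishing on $E$.

By (3) and (4), $\mathcal G_1$ contains a $\mathbb Q$-basis $b_1,\dots,b_d$ of $R$. Write $x=\sum\xi_ib_i$. Fix an integer $q\ge2$ such that all $q\xi_i$ are integers and every constrained finite place divides $q$.

The next lemma adapts a division trick from [S, Step 1].

**Lemma 3.3.** *There is a $\mathbb Q$-basis $g_1,\dots,g_d$ of $R$ with the following property. If all $c_{i,U}$ are positive rationals with denominators prime to $q$, then*
$$\sum_i\ \sum_{1\le|U|\le2}c_{i,U}\,g_i\,e_U$$
*is the response of a full gadget.*

*Proof.* Choose integers $a_i>\max(\xi_i,0)$ and put $y=x-\sum a_ib_i$. For a positive integer $N\equiv1\pmod q$, the element
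$$f=\sum_i\big(a_i+(N-1)(a_i-\xi_i)\big)b_i$$
has positive integer coefficients, so $f\in\mathcal G_1$. Moreover $x-f=Ny$. If $y$ is invertible, a decorated vertex joined to $U$ therefore has response $y^{-1}e_U/N$.

The elements $y^{-1}$ obtained in this way span $R$. To see this, suppose a linear functional $\tau$ kills them all. By Cramer's rule, $\operatorname{Nm}(y)^2\tau(y^{-1})$ extends to a polynomial function on $R$ that vanishes on non-units. It vanishes at $x-\sum a_ib_i$ for all large integers $a_i$, hence identically. So $\tau$ kills all units, and $\tau=0$.

Choose the basis $g_i$ among these elements $y^{-1}$. Write each $c_{i,U}$ as $M/N$ with $N\equiv1\pmod q$ and $M\ge2$, and take $M$ copies of the corresponding decorated vertex. The sets with $|U|=2$ make the union connected. The sets with $|U|=1$ give each terminal degree at least $2$. ∎

### 3.3 Passing to the closure

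Put $R_\infty=R\otimes\mathbb R$ and $R_q=\prod_{p\mid q}R\otimes\mathbb Q_p=\prod_{v\mid q}K_v$. Let
$$\overline{\mathcal G}_\ell\subset\operatorname{Sym}_\ell(R_\infty\times R_q),\qquad T_\ell\subset\operatorname{Sym}_\ell(R_\infty),\qquad M_\ell\subset\operatorname{Sym}_\ell(R_q)$$
be the closures of $\mathcal G_\ell$. All three are closed under addition.

Invertibility is an open condition and inversion is continuous. Also, an element of $R$ that is invertible in $R_\infty$ or in $R_q$ is invertible in $R$. Hence Lemma 3.2 remains true with $(\mathcal G_1,\mathcal G_\ell)$ replaced by $(T_1,T_\ell)$ or by $(M_1,M_\ell)$.

**Lemma 3.4.**

1. *Every $F\in\operatorname{Sym}_\ell(R)$ in the interior of $\overline{\mathcal G}_\ell$ is the response of a full gadget.*
2. *We have $\overline{\mathcal G}_\ell=T_\ell\times M_\ell$, and $M_\ell$ is an open subgroup.*

*Proof.* Let $\Omega$ be the set of matrices whose coordinates in the basis $g_ie_U$ all lie in $\mathbb R_{>0}\times\prod_{p\mid q}\mathbb Z_p$. It is open, and $0$ lies in its closure. By Lemma 3.3 its rational points are responses of full gadgets. Weak approximation then gives $\Omega\subset\overline{\mathcal G}_\ell$.

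(1) The open set $F-\Omega$ has $F$ in its closure, so it meets the interior of $\overline{\mathcal G}_\ell$. It therefore contains some $F'\in\mathcal G_\ell$. Then $F-F'$ is a rational point of $\Omega$. Gluing a full gadget for $F-F'$ to a proper gadget for $F'$ gives a full gadget for $F$.

(2) Let $F=B^T(x-A)^{-1}B$ be the response of a proper gadget, and let $\gamma\in\mathcal G_1$ be invertible. For large $N$, Lemma 3.2 gives
$$B^T(x-A-N!\,\gamma)^{-1}B\in\mathcal G_\ell.$$
These matrices tend to $0$ over $R_\infty$ and to $F$ over $R_q$. So $(0,F)\in\overline{\mathcal G}_\ell$. Hence $\overline{\mathcal G}_\ell$ also contains
$$(0,-F)=\lim_N\,(N!-1)(0,F)\qquad\text{and}\qquad(F,0)=(F,F)+(0,-F).$$
This proves the product formula and shows that $M_\ell$ is a group. It is open because it contains the projection of $\Omega$. ∎

Define $\zeta=(\zeta_\infty,\zeta_q)\in R_\infty\times R_q$ to be $z_v$ at the constrained places and $0$ at the free places.

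### 3.4 The finite places

**Lemma 3.5.** *The group $M_\ell$ contains $\zeta_qI$ and every symmetric matrix supported at the free places dividing $q$.*

*Proof.* Let $\chi_n$ be the characteristic polynomial of the path on $n$ vertices, so that
$$\binom{\chi_n}{\chi_{n-1}}=\begin{pmatrix}x&-1\\1&0\end{pmatrix}^{n}\binom10 .$$
Join one end of the path to a terminal and decorate every vertex by $0\in M_1$. This shows that $\chi_{n-1}/\chi_n\in M_1$ whenever $\chi_n$ is invertible.

Take $n=N!-2$ and let $N\to\infty$.

* At a free place $v\mid q$, the displayed matrix lies in the profinite group $SL_2(\mathcal O_v)$, so its $N!$-th powers tend to $I$. Hence $(\chi_n,\chi_{n-1})\to(-1,-x)$.
* At a constrained place $v\mid q$, we have $\chi_n=(z_v^{-n-1}-z_v^{n+1})/(z_v^{-1}-z_v)\neq0$, and $\chi_{n-1}/\chi_n\to z_v$.

So $M_1$ contains the element $\eta$ that equals $x$ at free places and $z_v$ at constrained places.

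Let $\delta\in R_q$ be zero at the constrained places, and small but nonzero at each free place. Since $M_1$ is an open group, $\eta-\delta\in M_1$. By Lemma 3.2, $M_\ell$ contains $e_U/(x-\eta+\delta)$. This matrix equals $\delta_v^{-1}e_U$ at free places and $z_ve_U$ at constrained places.

Every element of $K_v$ is a difference of two arbitrarily large elements. Taking differences, we find that $M_\ell$ contains all symmetric matrices supported at the free places. It then contains $\zeta_qe_U$. Summing over singletons $U$ gives $\zeta_qI$. ∎

### 3.5 The archimedean places

**Lemma 3.6.** *The set $T_\ell$ contains every symmetric matrix supported at the real places, and $\zeta_\infty I$ lies in its interior.*

*Proof.* **Constants.** By (3), $-1=\lim\gamma_N\in T_1$, so $-N\in T_1$ for all $N\geq1$. For $c>0$, Lemma 3.2 gives $c=\lim\lceil cN\rceil/(x+N)\in T_1$. In particular $N\in T_1$, and so $-c=\lim\lceil cN\rceil/(x-N)\in T_1$. Thus $\mathbb R\subset T_1$, and $T_\ell$ contains all constant real diagonal matrices.

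**Rank-one terms.** Let $t\in\mathbb R\setminus E$, and let $u\in\mathbb R^\ell$ have nonzero entries. Let $H$ be a star with $\ell n$ leaves, split into $\ell$ groups of size $n$. Join the leaves of the $j$-th group to terminal $j$ and decorate them by $-n/u_j$. Decorate the centre by $t-\sum u_j$.

Put $c_j=n/(x+n/u_j)$, so that $c_j\to u_j$ as $n\to\infty$. Eliminating the leaves and then the centre gives the response
$$\operatorname{diag}(c)+\frac{cc^T}{x-t+\sum_j(u_j-c_j)}\ \longrightarrow\ \operatorname{diag}(u)+\frac{uu^T}{x-t}.$$
Adding $-\operatorname{diag}(u)$ shows that $uu^T/(x-t)\in T_\ell$, and by closure this holds for all $u\in\mathbb R^\ell$. So $T_\ell$ contains the closed convex cone $C$ generated by these matrices.

**Real places.** Let $\lambda\in E$ be real, and let $t\to\lambda$ from either side. Then $|t-\lambda|\,uu^T/(x-t)$ tends to $\pm uu^T$ at $\lambda$ and to $0$ at the other archimedean places. So $C$ contains the subspace of symmetric matrices supported at the real places.

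**The interior point.** Suppose $\zeta_\infty I$ is not interior to $C$. Then there is a nonzero real linear functional $\tau$ with $\tau\ge0$ on $C$ and $\tau(\zeta_\infty I)\le0$. It vanishes on the subspace just found, so it depends only on the complex components. Therefore
$$\tau\big(uu^T/(x-t)\big)=u^TQ(t)u,$$
where $Q(t)$ is real, positive semidefinite and continuous for all $t\in\mathbb R$.

At a complex place, the Stieltjes transform of the semicircle law gives
$$z_v=\int_{-2}^2\frac{d\nu(t)}{x-t},\qquad d\nu=\frac{\sqrt{4-t^2}}{2\pi}\,dt.$$
Thus $\int\operatorname{tr}Q\,d\nu=\tau(\zeta_\infty I)\le0$, and $Q$ vanishes on $[-2,2]$. By (4), $\tau=0$, a contradiction. ∎

*Proof of Proposition 3.1.* By Lemmas 3.4(2), 3.5 and 3.6, $\zeta I$ is an interior point of $\overline{\mathcal G}_\ell$. The same lemmas show that $\overline{\mathcal G}_\ell$ is invariant under translation by symmetric matrices supported at the free places. So its interior contains every symmetric matrix sufficiently close to $z_vI$ at the constrained places. Apply Lemma 3.4(1). ∎

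## 4. Sufficiency in Theorem A

Assume (c). Put $s=k+\max m_\lambda$ and $\ell=k+s$. Given a full $\ell$-gadget with response $F$, label its first $k$ terminals $(j,r)$ and attach tails to them. The resulting graph is simple and connected, with minimum degree at least $2$.

For $\psi\in\mathcal H_\lambda$ put $a=\psi_r$ and $b=\psi_{r-1}=\lambda\psi_r-\psi_{r+1}$. Let $y\in\mathbb C^s$ denote the values at the other $s$ terminals. At $\lambda\in E$, solutions on the graph correspond bijectively to solutions of
$$b=F_{11}(\lambda)a+F_{12}(\lambda)y,\qquad \lambda y=F_{12}(\lambda)^Ta+F_{22}(\lambda)y.\tag{5}$$

Choose one $\lambda$ in each conjugacy class and put $K=\mathbb Q(\lambda)$. By (ii), the reduced echelon basis of $\Lambda_\lambda$ in the coordinates $(\psi_0,\psi_1)$ is fixed by $\operatorname{Aut}(\mathbb C/K)$. So $\Lambda_\lambda$ is defined over $K$. Let $\Lambda$ be its space of $K$-points.

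We shall find $F(\lambda)\in\operatorname{Sym}_\ell(K)$ such that (5) gives the data $(\Lambda_\lambda,m_\lambda)$ and the hypothesis of Proposition 3.1 holds at the places of $K$. These matrices together define $F\in\operatorname{Sym}_\ell(R)$, and the proposition supplies the gadget. By (ii), the data at the conjugate energies are then also correct.

**Case 1: $\lambda$ is a totally real algebraic integer.** Here $K$ has no constrained places, and $r$ is arbitrary.

Let $W=\{a:(a,b)\in\Lambda\text{ for some }b\}$. Since $\Lambda$ is Lagrangian, $\{b:(0,b)\in\Lambda\}=W^\perp$, and $a^Tb'$ defines a symmetric bilinear form on $W$. Extend this form to a symmetric matrix $G$ over $K$. Then
$$\Lambda=\{(a,b):a\in W,\ b-Ga\in W^\perp\}.$$

Let the columns of $P$ be a basis of $W^\perp$. Split $y=(y_1,y_2,y_3)$ into blocks of sizes $\dim W^\perp$, $m_\lambda$, and the remainder. Set
$$F_{11}=G,\qquad F_{12}=(P,\ 0,\ 0),\qquad F_{22}=\lambda I-\operatorname{diag}(0,0,I).$$
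Then (5) reads $b=Ga+Py_1$, $P^Ta=0$ and $y_3=0$, with $y_2$ free. The projection of its solution space to $(a,b)$ has image $\Lambda$ and kernel of dimension $m_\lambda$.

**Case 2: $\lambda$ is not a totally real algebraic integer.** Here $m_\lambda=0$, and $K$ has at least one constrained place. Let $v$ be any such place.

We claim that $\Lambda\otimes K_v$ contains no nonzero sequence $z_v^nu$. The existence of such a sequence is a rank condition over the field $K(z_v)$. Embed this field in $\mathbb C$ over $K$, and let $w$ be the image of $z_v^{-1}$. If the claim fails, then $\Lambda_\lambda$ contains a nonzero sequence $w^{-n}u'$, so $w$ is admissible by (iii).

If $v$ is finite, this contradicts $|z_v^{-1}|_v>1$. If $v$ is complex, then $z_v^{-1}$ is a non-real conjugate of $w$ of modulus greater than $1$, again a contradiction. This proves the claim.

By the claim, there is a matrix $\Sigma_v$ over $K_v$ with
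$$\Lambda\otimes K_v=\{z_v^{-n}u+z_v^n\Sigma_vu:\ u\in K_v^k\}.$$
Hence, for all large $r$, the map $\psi\mapsto\psi_r$ is bijective from $\Lambda$ to $K^k$. So $\Lambda=\{b=G_ra\}$ for a matrix $G_r$ over $K$, which is symmetric by (i). At every constrained place of $K$,
$$G_r=z_v\,(I+z_v^{2r-2}\Sigma_v)(I+z_v^{2r}\Sigma_v)^{-1}\longrightarrow z_vI\qquad(r\to\infty).$$

By weak approximation, choose $c\in K\setminus\{\lambda\}$ sufficiently close to $z_v$ at all these places. Put $F(\lambda)=\operatorname{diag}(G_r,cI_s)$. For large $r$ the hypothesis of Proposition 3.1 holds, and (5) reads $y=0$, $b=G_ra$.

This proves (b) for all large $r$, and for every $r$ if only Case 1 occurs. ∎

## 5. The Laplacians

Assume the hypotheses of Theorem B. Put $\mu=2-x$ in the vertex case and $\mu=x+2$ in the edge case. The values $\mu(\lambda)$, $\lambda\in E$, are distinct positive algebraic integers.

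Consider $1$-gadgets that are bipartite together with their terminal. Put $\Delta=D-A$ on $H$, where degrees count edges to the terminal. Let $\mathcal Y\subset R$ be the set of *admittances*
$$Y=B^TB-B^T(\Delta-\mu)^{-1}B$$
of those gadgets for which $\Delta-\mu$ is invertible and all degrees in $H$ are at least $2$.

Attaching such a gadget to a vertex of a graph and eliminating $H$ adds $Y$ to that diagonal entry of $D-A-\mu$. The same holds for $D+A-\mu$, by changing signs on the colour class not containing the terminal.

As before, $\mathcal Y$ is closed under addition. Lemma 3.2 and its limit form hold with the matrix $\Delta+\operatorname{diag}(Y_h)-\mu$. Vertices that already have degree at least $2$ may be left undecorated. In particular,
$$1-y^{-1}\in\mathcal Y\quad\text{for every invertible }y\in1-\mu+\mathcal Y.\tag{6}$$

**Lemma 5.1.** $-1\in\mathcal Y$.

*Proof.* **Step 1: $\mathcal Y$ is a group that spans $R$.** For large $n$, the graph $K_{n,n}$ with one of its vertices as terminal has the invertible admittance
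$$Y_0=\frac{n\mu(\mu-2n+1)}{\mu^2-2n\mu+n}.$$
Apply (6) to $y=1-\mu+NY_0$ and let $N\to\infty$. This shows that $1$ lies in the closure of $\mathcal Y$ in $R_\infty=\mathbb R^E$.

Fix $\alpha$ with $0<\alpha<\min(\tfrac12,\min_E\mu)$, and fix $t>\alpha$ with $t\notin\mu(E)$. Now take $H=K_{n,n}$, and join $a=\lceil2\alpha n\rceil$ vertices on one side to the terminal. Decorate by nonnegative integers $Y_h$, where $0$ means no decoration. Then
$$\Delta+\operatorname{diag}(Y_h)=\Delta_0+V,$$
where $\Delta_0$ is the ordinary Laplacian of $K_{n,n}$ and $V$ is diagonal. Choose the $Y_h$ bounded independently of $n$, so that the average diagonal entry of $V$ tends to $t$.

The matrix $\Delta_0$ kills the constants and is at least $n$ on their orthogonal complement. Let $\Pi$ be the projection onto the constants. Block inversion gives
$$(\Delta_0+V-\mu)^{-1}=\frac{\Pi}{t-\mu}+o(1)$$
in operator norm. Since $B^TB=a$ and $B^T\Pi B=a^2/2n$, the admittance satisfies
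$$Y/a\longrightarrow1-\frac{\alpha}{t-\mu}.$$

Multiply by $|t-\mu(\lambda)|$ and let $t\to\mu(\lambda)$ from either side. The closed convex cone generated by $\mathcal Y$ thus contains both signs of every coordinate vector of $\mathbb R^E$. A dense convex subset of $\mathbb R^E$ is the whole space, so the convex cone generated by $\mathcal Y$ is $\mathbb R^E$.

For nonzero $Y\in\mathcal Y$, write $-Y$ as a positive combination of linearly independent elements of $\mathcal Y$. The coefficients are necessarily rational. Hence $-NY\in\mathcal Y$ for some $N\geq1$, and $-Y=-NY+(N-1)Y\in\mathcal Y$.

**Step 2: $\mu\in\mathcal Y$.** Choose a new integer $q\ge2$ with $q(1-\mu)\in\mathcal Y$. If $y$ is as in (6) and $N\equiv1\pmod q$ is positive, then $Ny$ is also as in (6). Subtract (6) for $Ny$ from (6) for $(q+1)Ny$, and multiply by $q+1$. This gives $q/(Ny)\in\mathcal Y$.

The elements $y^{-1}$ span $R$, as in Lemma 3.3. So $\mathcal Y$ contains all combinations of some basis of $R$ whose coefficients have denominators prime to $q$. It is therefore an open, hence closed, subgroup of $R$ in the topology induced from $R_q$.

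Take a path on $n$ vertices, joined to the terminal at one end and decorated by $0\in\mathcal Y$. The determinants $\beta_n=\det(\Delta-\mu)$ satisfy
$$\beta_{n+1}=(2-\mu)\beta_n-\beta_{n-1},\qquad\beta_{-1}=\beta_0=1,$$
and the admittance is $1-\beta_{n-1}/\beta_n$. Since $\mu$ is integral, the argument of Lemma 3.5 gives
$$(\beta_n,\beta_{n-1})\to(\beta_{-1},\beta_{-2})=(1,1-\mu)$$
in $R_q$ along $n=N!-1$. The admittances tend to $\mu$, so $\mu\in\mathcal Y$.

**Step 3.** By Step 1, $-n\in\mathcal Y$ for some integer $n\ge1$. Take $H=K_{2,2n}$, with the two vertices $h,h'$ forming one side, and join $h$ to the terminal. Decorate $h'$ by $\mu-n$ and all other vertices by $\mu$.

Let the terminal value be $t$. Each of the $2n$ middle vertices takes the value $(\varphi_h+\varphi_{h'})/2$. The two remaining equations are
$$n(\varphi_{h'}-\varphi_h)-n\varphi_{h'}=0,\qquad(\varphi_h-t)+n(\varphi_h-\varphi_{h'})=0.$$
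Their unique solution is $\varphi_h=0$, $\varphi_{h'}=-t/n$. So $Yt=t-\varphi_h=t$. Thus $1\in\mathcal Y$, and $-1\in\mathcal Y$ by Step 1. ∎

*Proof of Theorem B.* Let $\Gamma$ be a graph as in Theorem A(b). To each vertex $h$ attach $\deg h-2$ gadgets of admittance $-1$. Only finitely many gadgets are needed. Call the resulting graph $\Gamma'$. Eliminating the gadgets turns $(D\mp A-\mu)\varphi=0$ on $\Gamma'$ into $(2-\mu\mp A)\varphi=0$ on $\Gamma$.

With the upper sign and $\mu=2-\lambda$, the latter equation is $A\varphi=\lambda\varphi$. So the vertex Laplacian of $\Gamma'$ has the same data on $E$ as the adjacency operator of $\Gamma$. This proves the vertex case.

With the lower sign and $\mu=\lambda+2$, the equation is again $A\varphi=\lambda\varphi$. Let $\mathcal N$ be the unsigned vertex-edge incidence matrix of $\Gamma'$. Then $\mathcal N\mathcal N^T=D+A$, and the edge Laplacian is $\mathcal N^T\mathcal N-2$. Since $\mu\ne0$, the map $\mathcal N^T$ is an isomorphism from $\ker(\mathcal N\mathcal N^T-\mu)$ onto $\ker(\mathcal N^T\mathcal N-\mu)$.

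Give the tail edge between $(j,n)$ and $(j,n+1)$ the number $n$. On the tails, $\mathcal N^T$ then acts by $(\Phi\varphi)_n=\varphi_n+\varphi_{n+1}$. This automorphism of $\mathcal H_\lambda$ commutes with $\operatorname{Aut}\mathbb C$ and multiplies the symplectic form by $\lambda+2$. It therefore suffices to start from a graph $\Gamma$ with data $(\Phi^{-1}\Lambda_\lambda,m_\lambda)$, which Theorem A provides. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 1.* The S-matrix is symmetric and unitary. Its entries lie in $\mathbb Q(z)$ because $\Lambda_\lambda$ is defined over $\mathbb Q(\lambda)$.

Conversely, given $S$ as in the statement, define $\Lambda_\lambda$ by (1). It is Lagrangian because $S=S^T$. It is invariant under complex conjugation because $S\bar S=I$. So it is defined over $\mathbb Q(z)\cap\mathbb R=\mathbb Q(\lambda)$, and (ii) defines subspaces at the conjugate energies.

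Since $S$ is invertible, $\Lambda_\lambda$ contains no nonzero sequence $z^{\pm n}u$. The same then holds for its conjugates, so (iii) is vacuous. Do this for each $\lambda_i$, put all $m_\lambda=0$, and apply Theorem A. ∎

*Proof of Corollary 2.* For sufficiency, apply Corollary 1 to one energy from each conjugacy class that occurs. Use the permutation matrix of $(1\,2)$ for $\mathcal D$ and that of $(1\,3)$ for $\mathcal D'$. These matrices are rational and equal to their inverses, so (ii) gives the same S-matrix at every conjugate energy in $(-2,2)$. Renumbering the tails does not change $|S_{ij}|$.

For necessity we use the rationality of $S$ [CG], in the following precise form. Number the tails from $r=0$. By (1) and (2),
$$(\lambda-A-zJJ^T)\varphi=(z^{-1}-z)Ja,\qquad J^T\varphi=a+S(z)a.$$
Let $V$ be the span of the columns of all $A^iJ$, $i\ge0$. It is defined over $\mathbb Q$, and we may replace $\varphi$ by its orthogonal projection onto $V$.

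For $|z|=1$ and $z\ne\pm1$, the matrix $\lambda-A-zJJ^T$ is invertible on $V$. Indeed, taking imaginary parts of its quadratic form shows that a null vector satisfies $J^T\varphi=0$. It then satisfies $A\varphi=\lambda\varphi$, and so is orthogonal to $V$. Hence, at all these $z$, the entries of $S(z)$ are given by fixed rational functions over $\mathbb Q$.

In a switch, unitarity forces $S_{13}$ to vanish on $e^{i\mathcal D}$, while it is nonzero on $e^{i\mathcal D'}$. So $e^{i\mathcal D}$ is a finite set of algebraic numbers. Using $S_{12}$ gives the same for $e^{i\mathcal D'}$.

Suppose $z\in e^{i\mathcal D}$ and $z'\in e^{i\mathcal D'}$ had equal or conjugate energies. Then $z$ would be conjugate to $z'$ or to $1/z'=\overline{z'}$, and hence to $z'$. This would force $S_{13}(z')=0$, a contradiction. ∎

*Proof of Corollary 3.* Put $\lambda=\theta+\theta^{-1}$. An $\ell^2$-eigenfunction equals $\theta^{-n}u$ on the tails. If $u\ne0$, then $\theta$ is admissible by (iii). If $u=0$, it is admissible by (iv) and the last paragraph of Section 2.

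Conversely, let $\theta$ be admissible and take $k=1$. If $\theta\in\mathbb Q(\lambda)$, the data $\Lambda_{\sigma\lambda}=\mathbb C\cdot(\sigma\theta)^{-n}$ and $m_{\sigma\lambda}=0$ satisfy (c).

Otherwise $\theta$ is conjugate to $\theta^{-1}$, so its set of conjugates is closed under inversion. By admissibility, every conjugate is real or of modulus $1$, and $\lambda$ is a totally real algebraic integer. In this case take $m=1$ and $\Lambda=\{\psi_0=0\}$ at every conjugate of $\lambda$. In both cases Theorem A gives the required graph. ∎

### Remarks on scope

1. **The index $r$ cannot be prescribed in general.** For $k=1$ and $\lambda=i$, equation (2) gives $\operatorname{Im}(\psi_{r-1}/\psi_r)\le0$ on $\Lambda_i\setminus\{0\}$. The line $\psi_{r-1}=i\psi_r$ and its conjugate, with $m=0$, satisfy (c) but violate this inequality.

2. **The bound in the vertex case of Theorem B is needed.** For $\lambda\geq2$, the vertex Laplacian of a connected graph with tails has $m_\lambda=0$.

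3. **Arbitrary real energies can be handled approximately.** For any finite $E\subset\mathbb R$, formula (3) and Lemmas 3.2 and 3.6 hold with $R$ replaced by $\mathbb R^E$, by the same proofs. So responses are dense in $\operatorname{Sym}_k(\mathbb R)^E$. Every family of real Lagrangian subspaces indexed by $E$ is therefore a limit of families realized by unweighted graphs. We do not classify the exact data at transcendental energies.
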